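\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{hypothesis}[theorem]{\bf Hypothesis}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Commuting probability]{Commuting probability for conjugate $p$-subgroups: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D20; 20E45; 20P05}
\keywords{Commuting probability, Sylow subgroups, Baer--Suzuki theorem}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and suppose that, for each $g\in G$, random elements of $P$ and $P^g$ commute with probability at least $\ep>0$. Using the classification of finite simple groups, Detomi, Guralnick, Morigi and Shumyatsky bounded $|P:O_p(G)|$ by a function of $\ep$. We give a short elementary proof, which avoids the classification and yields an explicit bound (Theorem \ref{sylow}).

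We also shorten the proof of their theorem on arbitrary $p$-subgroups (Theorem \ref{general}). Here the classification is still used, but estimates for fixed point ratios are not.
\end{abstract}
\maketitle

\section{Introduction}

For subgroups $H$ and $K$ of a finite group $G$, put
\[ \pr(H,K)=\frac{|\{(x,y)\in H\times K \mid xy=yx\}|}{|H|\,|K|}.\]
Throughout, $\ep$ is a positive number and \emph{bounded} means bounded above by a function of $\ep$. If the bound also involves a parameter $n$, we say \emph{$(n,\ep)$-bounded}.

P.~M.~Neumann \cite{neumann} proved that a finite group $G$ with $\pr(G,G)\ge\ep$ is bounded-by-abelian-by-bounded: some normal subgroup of bounded index has derived subgroup of bounded order. Detomi and Shumyatsky \cite{DS} showed that if a Sylow $p$-subgroup $P$ satisfies $\pr(P,G)\ge\ep$, then the largest normal $p$-subgroup $O_p(G)$ has bounded index in $P$. Detomi, Guralnick, Morigi and Shumyatsky then found that it is enough to compare $P$ with its conjugates \cite[Theorem 1.1]{DGMS}.

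\begin{theorem}\label{sylow}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and suppose that $\pr(P,P^g)\ge\ep$ for all $g\in G$. Then $|P:O_p(G)|$ is bounded, and $O_p(G)$ is bounded-by-abelian-by-bounded.
\end{theorem}

Their proof, the only one we know of, goes through a reduction to almost simple groups, the classification, and the fixed point ratio estimates of Liebeck and Saxl \cite{LS}. Our main purpose is to give a direct proof, based on two facts.

First, two $p$-subgroups with commuting probability at least $\ep$ have subgroups of bounded index which together generate a $p$-group. For two Sylow subgroups, comparing orders then shows that their intersection has bounded index in each. Second, a $p$-subgroup which meets all its conjugates in subgroups of bounded index has bounded order modulo $O_p(G)$. The resulting bound is
\begin{equation}\label{bound}
|P:O_p(G)|\le r^{2r^2},\quad\text{where } r=(2/\ep)\,t^t \text{ and } t=(2/\ep)^{6/\ep},
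\end{equation}
and the deepest result used to obtain it is the Baer--Suzuki theorem. As in \cite{DGMS}, the assertion on the structure of $O_p(G)$ is an instance of Neumann's theorem.

It follows that \cite[Corollary 1.4]{DGMS} is independent of the classification as well.

\begin{corollary}\label{psoluble}
Let $P$ be a $p$-subgroup of a finite $p$-soluble group $G$, and suppose that $\pr(P,P^g)\ge\ep$ for all $g\in G$. Then $|P:P\cap O_p(G)|$ is bounded.
\end{corollary}

Groups of transvections show that this fails for arbitrary finite groups \cite[Example 4.1]{DGMS}. The general result is \cite[Theorem 1.3]{DGMS}, which we also reprove.

\begin{theorem}\label{general}
Let $P$ be a $p$-subgroup of a finite group $G$, and suppose that $\pr(P,P^g)\ge\ep$ for all $g\in G$. If every composition factor of $G$ of Lie type in characteristic $p$ has Lie rank at most $n$, then $|P:P\cap O_p(G)|$ is $(n,\ep)$-bounded.
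\end{theorem}

In \cite{DGMS} Theorem \ref{sylow} is deduced from Theorem \ref{general}; we go in the opposite direction. For Theorem \ref{general} we do use the classification, and we keep several ideas of \cite{DGMS}: the reduction to elementary abelian subgroups of simple groups, the estimate $(3/4)^k$ in direct products, the use of commutators to bound orbits on simple factors, and the splitting of the natural module of a classical group. What changes is that Theorem \ref{sylow} settles coprime action at once, a count of dimensions replaces the Liebeck--Saxl theorem, and one $3$-cycle replaces the asymptotic estimates in symmetric groups. No result of \cite{DGMS} is assumed.

Section \ref{prelim} contains standard material, and Section \ref{secsylow} proves Theorem \ref{sylow} and Corollary \ref{psoluble}. The remaining sections concern only Theorem \ref{general}. Section \ref{tools} supplies three lemmas, Section \ref{secsimple} treats simple groups, and Section \ref{secgeneral} finishes the proof.

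\section{Preliminaries}\label{prelim}

We quote two classical theorems, neither of which depends on the classification. The first is the Baer--Suzuki theorem (see \cite[Theorem 3.8.2]{go}, or \cite{AL} for a short proof). The second is Neumann's theorem \cite{neumann}.

\begin{theorem}\label{baer}
Let $x$ be an element of a finite group $G$. If $\langle x,x^g\rangle$ is a $p$-group for all $g\in G$, then $x\in O_p(G)$.
\end{theorem}

\begin{theorem}\label{neumann}
A finite group $G$ with $\pr(G,G)\ge\ep$ is bounded-by-abelian-by-bounded.
\end{theorem}

Writing $x^K$ for the set of $K$-conjugates of $x$, we have
\begin{equation}\label{average}
\pr(K,H)=\pr(H,K)=\frac1{|H|}\sum_{x\in H}\frac1{|x^K|}.
\end{equation}
Hence $\pr(H,K)$ does not decrease when $H$ and $K$ are replaced by subgroups, or by their images under a homomorphism of $G$. We use this freely.

The next lemma is known. We reproduce the argument from the proof of \cite[Proposition 1.2]{DS}, which rests on \cite[Lemma 2.1]{eberhard}. The numbers $t$ and $r$ are always those in \eqref{bound}.

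\begin{lemma}\label{classes}
If $\pr(H,K)\ge\ep$, then $H$ has a subgroup $A$ of index at most $2/\ep$ such that $|x^K|\le t$ for all $x\in A$.
\end{lemma}
\begin{proof}
Let $X=\{x\in H\mid |x^K|\le 2/\ep\}$ and $A=\langle X\rangle$. By \eqref{average} we have $\ep\le |X|/|H|+\ep/2$, so $|H:A|\le |H|/|X|\le 2/\ep$.

Note that $X=X^{-1}$. Write $x\in A$ as a product $x_1\cdots x_l$ of elements of $X$ with $l$ minimal. For $0\le j\le l/3$, the elements of $x_1\cdots x_{3j}X$ have word length between $3j-1$ and $3j+1$, so these sets are disjoint. There are more than $l/3$ of them, whence $l<6/\ep$. Therefore $|x^K|\le\prod_i|x_i^K|\le t$.
\end{proof}

\section{Proof of Theorem \ref{sylow}}\label{secsylow}

Our first proposition begins with the choice of a largest conjugacy class. This device is familiar from the theory of groups with bounded conjugacy classes \cite{bhn}; compare \cite[Lemma 2.1]{DS}, where both subgroups are normal.

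\begin{proposition}\label{pair}
Let $H$ and $K$ be $p$-subgroups of a finite group with $\pr(H,K)\ge\ep$. Then there are subgroups $H_1\le H$ and $K_1\le K$, each of index at most $r$, such that $\langle H_1,K_1\rangle$ is a $p$-group.
\end{proposition}
\begin{proof}
Two applications of Lemma \ref{classes} give $A\le H$ and $B\le K$, each of index at most $2/\ep$, such that $|a^B|\le t$ and $|b^A|\le t$ for all $a\in A$ and $b\in B$. Choose $u\in A$ with $s=|u^B|$ maximal, and write $u^B=\{u^{b_1},\dots,u^{b_s}\}$ with $b_i\in B$. Put
\[ H_1=C_A(b_1,\dots,b_s),\qquad K_1=C_B(u^B).\]
Then $|A:H_1|\le t^s\le t^t$ and $|B:K_1|\le s!\le t^t$, which gives the bounds on the indices.

Let $h\in H_1$. The $s$ elements $(hu)^{b_i}=hu^{b_i}$ are distinct, so by the maximality of $s$ they are all the $B$-conjugates of $hu$. Thus for each $b\in B$ there is $i$ with $h^bu^b=hu^{b_i}$, and so
\[ [h,b]=u^{b_i}(u^b)^{-1}\in\langle u^B\rangle .\]
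It follows that $[H_1,K_1]$ centralizes $K_1$. Hence $K_1$ is normal in $N=K_1[H_1,K_1]$, which is the normal closure of $K_1$ in $L=\langle H_1,K_1\rangle$. We get $K_1\le O_p(N)\le O_p(L)$, and so $L=H_1O_p(L)$ is a $p$-group.
\end{proof}

Apart from the explicit bound, the second proposition is a special case of the theorem of Schlichting \cite{schlichting} and Bergman and Lenstra \cite{BL} on subgroups close to normal subgroups. The idea of watching a largest orbit under intersections comes from proofs of that theorem; see also \cite{wagner}. For $p$-groups, Theorem \ref{baer} finishes the argument quickly.

\begin{proposition}\label{core}
Let $P$ be a $p$-subgroup of a finite group $G$ such that $|P:P\cap P^g|\le d$ for all $g\in G$. Then $|P:P\cap O_p(G)|\le d^{\,d}$.
\end{proposition}
\begin{proof}
Let $G$ act on the right cosets of $P$. For a $p$-subgroup $I$, let $m(I)$ be the largest size of an $I$-orbit. This is a power of $p$, and it is unchanged by conjugating $I$. By hypothesis $m(P)\le d$.

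We claim that if $I\not\le O_p(G)$, then $m(I\cap I^g)<m(I)$ for some $g\in G$. By Theorem \ref{baer} we can choose $g$ so that $L=\langle I,I^g\rangle$ is not a $p$-group. Suppose that $I\cap I^g$ has an orbit $\Delta$ of size $m(I)$. Neither $I$ nor $I^g$ has a larger orbit, so $\Delta$ is an orbit of both, and hence of $L$. But $|\Delta|$ is a power of $p$ and the point stabilizers are $p$-groups, so $L$ is a $p$-group. This contradiction proves the claim.

Start with $I_0=P$ and, as long as $I_j\not\le O_p(G)$, use the claim to choose $I_{j+1}=I_j\cap I_j^{g_j}$ with $m(I_{j+1})\le m(I_j)/p$. We reach a subgroup $I_s\le P\cap O_p(G)$ with $p^s\le d$. It is an intersection of at most $2^s\le d$ conjugates of $P$, so $|P:I_s|\le d^{\,d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sylow}]
Let $g\in G$. By Proposition \ref{pair}, some subgroups $H_1\le P$ and $K_1\le P^g$ of index at most $r$ generate a $p$-group. Since $P$ is a Sylow subgroup, the set $H_1K_1$ has at most $|P|$ elements. Therefore
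\[ |P\cap P^g|\ge |H_1\cap K_1|=\frac{|H_1|\,|K_1|}{|H_1K_1|}\ge\frac{|P|}{r^2}.\]
Proposition \ref{core} with $d=r^2$ now gives \eqref{bound}. Finally, Theorem \ref{neumann} applies to $O_p(G)$, because $\pr(O_p(G),O_p(G))\ge\pr(P,P)\ge\ep$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{psoluble}]
We may assume that $O_p(G)=1$. Then $N=O_{p'}(G)$ contains its centralizer in $G$ \cite[Theorem 6.3.2]{go}. As $O_p(NP)$ centralizes $N$, it is trivial. Now apply Theorem \ref{sylow} to $NP$, in which $P$ is a Sylow subgroup.
\end{proof}

\section{Lemmas on arbitrary $p$-subgroups}\label{tools}

We turn to Theorem \ref{general}, and name its main assumption.

\begin{hypothesis}\label{hyp}
$G$ is a finite group, $P$ is a $p$-subgroup of $G$, and $\pr(P,P^g)\ge\ep$ for all $g\in G$.
\end{hypothesis}

The hypothesis is inherited by subgroups of $P$, by subgroups of $G$ containing $P$, and by homomorphic images.

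We need one more consequence of \eqref{average}. Let $m>1$, and suppose that $|H:C_H(K)|\ge m$ and $|x^K|\ge m$ for all $x\in H\setminus C_H(K)$. Then
\begin{equation}\label{gap}
\pr(H,K)\le \frac1m+\Bigl(1-\frac1m\Bigr)\frac1m<\frac2m .
\end{equation}
Taking $m=2$ shows that $\pr(H,K)\le 3/4$ whenever $[H,K]\ne1$. Note also that a $p$-subgroup which commutes with all its conjugates has abelian normal closure, and so lies in $O_p(G)$.

\begin{lemma}\label{elementary}
Assume Hypothesis \ref{hyp} with $O_p(G)=1$ and $P\neq1$. Then the exponent of $P$, and hence $p$, is less than $2/\ep$. If all elementary abelian subgroups of $P$ have order at most $c$, then $|P|$ is $(c,\ep)$-bounded.
\end{lemma}
\begin{proof}
Let $1\ne H\le P$ be cyclic, let $Z$ be its subgroup of order $p$, and choose $g$ with $[Z,Z^g]\ne1$. No nontrivial element of $H$ commutes with a nontrivial element of $H^g$, so \eqref{gap} gives $\ep<2/|H|$.

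A maximal abelian normal subgroup $A$ of $P$ now has exponent less than $2/\ep$ and rank at most $\log_2c$. Since $C_P(A)=A$, we have $|P|\le|A|\,|\Aut(A)|$.
\end{proof}

The next lemma covers all groups of Lie type of bounded rank, whatever the size or characteristic of the field.

\begin{lemma}\label{linear}
Assume Hypothesis \ref{hyp} with $O_p(G)=1$ and $G\le\mathrm{GL}_d(F)$ for some field $F$. Then $|P|\le(2/\ep)^{d^2}$.
\end{lemma}
\begin{proof}
Let $1\ne H\le P$, and choose $g$ with $[H,H^g]\ne1$. By \eqref{gap} with $m=2/\ep$, either $|H:C_H(H^g)|<2/\ep$, or $1<|H^g:C_{H^g}(x)|<2/\ep$ for some $x\in H$. In both cases $H$ has a proper subgroup of the form $C_H(Y)$, with $Y\subseteq G$, of index less than $2/\ep$. In the matrix algebra, the linear span of $C_H(Y)$ commutes with $Y$ and that of $H$ does not, so the former has smaller dimension. Starting from $P$ and repeating this step, we reach the trivial subgroup in fewer than $d^2$ steps.
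\end{proof}

\begin{lemma}\label{product}
Assume Hypothesis \ref{hyp}. Let $M_1,\dots,M_k$ be pairwise commuting subgroups of $G$ normalized by $P$, such that each $\bar M_i=M_i/Z(M_i)$ is a direct product of nonabelian simple groups. If each $K_i=C_P(\bar M_i)$ has index at most $c$ in $P$, then $|P:\bigcap_iK_i|$ is $(c,\ep)$-bounded.
\end{lemma}
\begin{proof}
After discarding redundant terms, we may assume that no $K_i$ contains the intersection of the others. The index in question is at most $c^k$, so it suffices to bound $k$.

Conjugation defines a homomorphism $M_1\cdots M_kP\to\prod_i\Aut(\bar M_i)$. Identify $\bar M_i$ with $\Inn(\bar M_i)$, which is the image of $M_i$. By our assumption, the image of $P$ contains a nontrivial element $x_i$ of the $i$th factor for each $i$. There is $a_i\in\bar M_i$ with $[x_i,x_i^{a_i}]\ne1$. Indeed, otherwise the $\bar M_i$-conjugates of $x_i$ would generate an abelian group, and $[\bar M_i,x_i]$ would be a nontrivial abelian normal subgroup of $\bar M_i$. With $Q=\prod_i\langle x_i\rangle$ and $a=a_1\cdots a_k$ we obtain
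\[ \ep\le\pr(Q,Q^a)=\prod_i\pr(\langle x_i\rangle,\langle x_i\rangle^{a_i})\le(3/4)^k.\qedhere\]
\end{proof}

\section{The case where $G$ is simple}\label{secsimple}

Two observations will serve to bound the orbits of an abelian group $P\le G$. First, for $x,y\in P$ and $a\in G$, the element $x$ commutes with $y^a$ if and only if it commutes with $[y,a]=(a^{-1})^ya$. Second, if $P$ is transitive on a set $\Delta$ and $\emptyset\ne\Sigma\subseteq\Delta$, then the proportion of elements of $P$ stabilizing $\Sigma$ is at most $|\Sigma|/|\Delta|$.

\begin{lemma}\label{alternating}
Assume Hypothesis \ref{hyp} with $P$ abelian and $G=\Alt(\Omega)$, where $|\Omega|\ge5$. Then $|P|$ is bounded.
\end{lemma}
\begin{proof}
Let $\Delta$ be a $P$-orbit with at least three points, and let $a$ be a $3$-cycle on $\Delta$. The proportion of $y\in P$ stabilizing the support of $a$ is at most $3/|\Delta|$. For any other $y$, the support of $[y,a]$ is a nonempty subset of $\Delta$ with at most six points, and every $x\in P$ commuting with $y^a$ stabilizes it. Hence $\ep\le\pr(P,P^a)\le 9/|\Delta|$.

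Thus all $P$-orbits have bounded size. Grouping them, we partition $\Omega$ into $P$-invariant sets $\Omega_i$ of bounded size, each with at least five points. Apply Lemma \ref{product} to the groups $M_i=\Alt(\Omega_i)$. Here $K_i$ is the kernel of $P$ on $\Omega_i$, so $|P:K_i|\le|\Omega_i|!$ and $\bigcap_iK_i=1$.
\end{proof}

\begin{lemma}\label{classical}
Assume Hypothesis \ref{hyp} with $P$ elementary abelian and $G$ a simple classical group in characteristic different from $p$. Then $|P|$ is bounded.
\end{lemma}
\begin{proof}
We may assume that $P\ne1$, so $p$ is bounded by Lemma \ref{elementary}. Write $G=X(V)/Z$, where $X$ is one of $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$, $\Omega$, the space $V$ is the natural module, and $Z$ is the group of scalars in $X(V)$. Orthogonal groups of odd dimension in characteristic $2$ are viewed as symplectic, so for $X\ne\mathrm{SL}$ the bilinear or hermitian form on $V$ is nondegenerate. In dimension at least $5$ these linear groups are quasisimple and absolutely irreducible \cite[Chapter 2]{KL}.

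Commutation in $X(V)$ induces an alternating form on $P$ with values in the subgroup $\{z\in Z\mid z^p=1\}$, of order at most $p$. Replacing $P$ by a totally isotropic subgroup of order at least $|P|^{1/2}$, we may assume that its preimage $A$ in $X(V)$ is abelian. As $|A|$ is prime to the characteristic, $V$ is a completely reducible $A$-module. On an irreducible submodule $A$ induces a cyclic group, whose generator has scalar $p$th power. So irreducible submodules have dimension at most $p$.

For a nonzero submodule $U$, let $K(U)$ be the image in $P$ of the group of elements of $A$ acting on $U$ as scalars. Over the algebraic closure $A$ acts diagonally on $U$. The ratios of the diagonal characters to the first one are characters of $P$ with common kernel $K(U)$. Hence
\begin{equation}\label{scalars}
|P:K(U)|\le p^{\dim U}.
\end{equation}

Next, $V$ is a direct sum of submodules of dimension at most $2p$, which are nondegenerate and pairwise orthogonal if $X\ne\mathrm{SL}$. For $X=\mathrm{SL}$ this is clear. In the other cases it suffices to find one nonzero nondegenerate submodule of dimension at most $2p$, and to repeat in its orthogonal complement. If no irreducible submodule is nondegenerate, then all are totally isotropic. Choose two of them, $W$ and $W'$, which are not orthogonal. Then $W\cap W'^\perp=W'\cap W^\perp=0$, so $W+W'$ is nondegenerate.

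Since $K(V)=1$, by \eqref{scalars} we may assume that $\dim V$ is large. Grouping the summands, write $V=V_1\oplus\dots\oplus V_k$, where $k\ge2$ and each $\dim V_i$ is bounded and at least $3$. For $i<k$ put $U_i=V_i\oplus V_{i+1}$, and let $M_i$ be the image in $G$ of $X(U_i)$, acting trivially on the other summands. Then $P$ normalizes $M_i$. An element of $A$ which centralizes the perfect group $X(U_i)$ modulo its centre centralizes $X(U_i)$, and so is scalar on $U_i$. Thus $C_P(M_i/Z(M_i))=K(U_i)$.

Apply Lemma \ref{product} and \eqref{scalars} once to the $M_i$ with $i$ odd, and once to those with $i$ even. It follows that $\bigcap_{i<k}K(U_i)$ has bounded index in $P$. This intersection is trivial, because an element which is scalar on every $V_i\oplus V_{i+1}$ is scalar on $V$.
\end{proof}

\begin{proposition}\label{simple}
Theorem \ref{general} holds when $G$ is nonabelian simple and $P$ is elementary abelian.
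\end{proposition}
\begin{proof}
We may ignore finitely many groups $G$. By the classification and the last two lemmas, we may then assume that $G$ is of exceptional Lie type, or of Lie type and rank at most $n$. The action of $G$ on the Lie algebra of the corresponding adjoint algebraic group is faithful, and its degree is bounded in terms of $n$. So Lemma \ref{linear} applies.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{secgeneral}

We use one further consequence of the classification: if $S$ is a nonabelian finite simple group, then elementary abelian $p$-subgroups of $\Out(S)$ have order at most $p^4$. For $S$ of Lie type, $\Out(S)$ has a normal series with three factors, the first cyclic or of order $4$, the second cyclic, and the third a subgroup of $S_3$ \cite[Theorem 2.5.12]{GLS}. In the other cases $|\Out(S)|\le4$.

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $O_p(G)=1$ and, by Lemma \ref{elementary}, that $P$ is elementary abelian and $p$ is bounded. Let $R$ be the soluble radical of $G$. Since $O_p(R)=1$, Corollary \ref{psoluble} bounds $|P\cap R|$. So we may pass to $G/R$ and assume that the socle $M$ of $G$ is a direct product of nonabelian simple groups, with $C_G(M)=1$.

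Let $S$ be a simple factor of $M$, let $\Delta$ be the set of its $P$-conjugates, and take $1\ne a\in S$. If $y\in P\setminus N_P(S)$, then $[y,a]$ has nontrivial components in exactly the two factors $S$ and $S^y$. Every $x\in P$ commuting with $y^a$ therefore stabilizes $\{S,S^y\}$. Hence $\ep\le\pr(P,P^a)\le 1/|\Delta|+2/|\Delta|$, that is, $|P:N_P(S)|\le3/\ep$.

Regard $Q=N_P(S)/C_P(S)$ as a subgroup of $\Aut(S)$. Then $Q\cap\Inn(S)$ has index at most $p^4$ in $Q$. It satisfies Hypothesis \ref{hyp} in $\Inn(S)$, so its order is $(n,\ep)$-bounded by Proposition \ref{simple}. Altogether, $|P:C_P(S)|$ is $(n,\ep)$-bounded.

Write $M=M_1\times\dots\times M_k$, where each $M_i$ is the product of one $P$-orbit of simple factors. Since $P$ is abelian, $C_P(M_i)=C_P(S)$ for any simple factor $S$ of $M_i$. By Lemma \ref{product}, the subgroup $\bigcap_iC_P(M_i)=C_P(M)=1$ has $(n,\ep)$-bounded index in $P$.
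\end{proof}

\end{document}
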